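\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\dd}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\La}{\Lambda}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Convergence of the degenerate J-flow]{A short proof of convergence for the degenerate J-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of T\^o's theorem on the existence, uniqueness and convergence of the degenerate twisted J-flow. The proof rests on an explicit smooth potential which is a strict subsolution near the divisor where the flow degenerates. It uses neither the Alexandrov--Bakelman--Pucci estimate nor the nondegenerate case of the theorem. It also shows that the convergence is uniform and exponentially fast.
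\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $(X,\om)$ is a compact connected K\"ahler manifold, $n=\dim_{\mathbb C}X$, and $\HH_\om$ is the set of $\f\in C^\infty(X)$ with $\om_\f:=\om+\dd\f>0$. Given a smooth closed $(1,1)$-form $\theta\geq0$ and a constant $\beta\geq0$, the twisted J-flow starting at $\f_0\in\HH_\om$ is
\begin{equation}\label{eq:flow}
\frac{\p\f}{\p t}=c_\beta-\tr_{\om_\f}\theta-\beta\frac{\om^n}{\om_\f^n},\qquad \f|_{t=0}=\f_0,\qquad c_\beta=\frac{n[\theta]\cdot[\om]^{n-1}}{[\om]^n}+\beta .
\end{equation}
Its stationary points solve the twisted J-equation
\begin{equation}\label{eq:J}
c_\beta\,\om_\f^n=n\,\om_\f^{n-1}\wedge\theta+\beta\om^n .
\end{equation}

The case $\theta>0$, $\beta=0$ is the J-flow of Donaldson \cite{Don99} and Chen \cite{Che00}. After work of Chen \cite{Che04} and Weinkove \cite{Wein04,Wein06}, Song--Weinkove \cite{SW08} showed that it converges smoothly exactly when some K\"ahler form $\hat\om\in[\om]$ satisfies
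\begin{equation}\label{eq:cone}
(c_\beta\hat\om-(n-1)\theta)\wedge\hat\om^{n-2}>0 .
\end{equation}
Zheng \cite{Zhe15} extended this criterion to $\beta\geq0$.

For applications to the Mabuchi K-energy on minimal models of general type, $\theta$ must be allowed to degenerate. Let $D$ be an effective divisor with defining section $s$, let $h$ be a Hermitian metric on $\mathcal O_X(D)$ with curvature $R_h$, and suppose that
\begin{equation}\label{eq:deg}
\theta\geq C_0|s|_h^{2\gamma}\om\qquad\text{for some } C_0,\gamma>0 .
\end{equation}
Write $\HH^{weak}_\om$ for the set of bounded $\om$-psh functions $\f$ on $X$ which are smooth and satisfy $\om_\f>0$ on $X\setminus D$. A \emph{solution} of \eqref{eq:flow} is a family $\f(t)\in\HH^{weak}_\om$ which is continuous on $(X\setminus D)\times[0,\infty)$, starts at $\f_0$, and is smooth and satisfies the equation on $(X\setminus D)\times(0,\infty)$. Song--Weinkove \cite{SW12} studied such solutions for $n=2$ and $\beta=0$, and T\^o \cite{To} treated the general case. We give a new proof of his theorem, in the following form.

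\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:cone} and \eqref{eq:deg} hold. Then for each $\f_0\in\HH_\om$ the flow \eqref{eq:flow} has exactly one solution. This solution is smooth on $(X\setminus D)\times[0,\infty)$, and as $t\to\infty$ it converges in $C^\infty_{loc}(X\setminus D)$ to a solution $\f_\infty\in\HH_\om^{weak}$ of \eqref{eq:J}. In addition, there are $C,\eta>0$ such that
\begin{equation}\label{eq:rate}
\|\f(t)-\f_\infty\|_{L^\infty(X)}\leq Ce^{-\eta t}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{To}. The rate \eqref{eq:rate} is a by-product of the proof and appears to be new in the degenerate case. We do not need the further hypothesis $\theta-\varepsilon_0R_h\geq C_0\om$ made in \cite{SW12,To}, nor the bound on $\p_t\f$ used in the uniqueness proofs given there.

We know of no other proof of T\^o's theorem. Murakami \cite{Mur} allows semi-positive $\theta$ in the elliptic equation, but his result on the flow assumes $\theta>0$ and gives convergence of currents. The papers \cite{FLSW,Sun,Liu,FZ} concern a different degeneration, in which the strict inequality \eqref{eq:cone} is relaxed.

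The proof in \cite{To} obtains approximating flows from the nondegenerate theorem of \cite{SW08,Zhe15}. Its $C^0$ estimate uses the Alexandrov--Bakelman--Pucci method of \cite{Sze,PT}. Its $C^2$ estimate expands all third order terms and then separates two cases. Convergence is deduced from the monotonicity of the $\mathcal J$-functional along the weak flow and an argument from \cite{FLSW}. We replace these steps by two observations.

The first is that \eqref{eq:cone} yields an explicit \emph{smooth} potential which is a strict subsolution of \eqref{eq:J} near $D$ (Lemma \ref{lem:barrier}). By the maximum principle, the flow is then controlled by its behaviour on a fixed compact subset of $X\setminus D$. This gives both the $C^0$ estimate and the convergence. The second is that the $C^2$ estimate follows from convexity and two applications of the Chern--Lu inequality, in which the curvature of $\om_\f$ cancels. The only substantial results we quote are the local estimates of Krylov--Safonov, Evans--Krylov and Schauder.

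Several ideas are borrowed. The approximation is that of \cite{SW12,To}, and weighting by a power of $|s|_h$ is Tsuji's trick \cite{Tsu}. Deducing the $C^0$ estimate from the $C^2$ estimate is the strategy of Weinkove \cite{Wein04,Wein06}; we use a mean value inequality in place of Moser iteration. Inequality \eqref{eq:Lphi} is a version of the subsolution inequalities in \cite{SW08,Guan,Sze,PT}. Metrics satisfying \eqref{eq:cone} near a subvariety are constructed in \cite{GaoChen}, and barriers with logarithmic poles are used in \cite{SW08,Liu,FZ}. The convergence proof combines Cao's Harnack argument \cite{Cao} with the bounded Lyapunov function criterion for uniform ergodicity of Markov chains \cite[Chapter 16]{MT}. The perturbation in the uniqueness proof is familiar from degenerate Monge--Amp\`ere flows, see for instance \cite{GLZ}.

\section{Preliminaries}

\subsection{The twisted J-operator}
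Let $\Omega$ denote the volume form $\om^n$ appearing in \eqref{eq:flow}. We keep $\Omega$ fixed and take $\hat\om$ as the new reference form, which shifts all potentials by one smooth function. Thus from now on \eqref{eq:cone} holds with $\hat\om=\om$. After scaling $h$ and increasing $\gamma$, we may also assume that $|s|:=|s|_h\leq1$ and that $\gamma$ is an integer. We write $\Delta=\tr_\om\dd$.

For $\e\geq0$ and a positive $(1,1)$-form $\alpha$, put
\[
\theta_\e=\theta+\e\om,\qquad c_\e=c_\beta+n\e,\qquad G_\e(\alpha)=\tr_\alpha\theta_\e+\beta\frac{\Omega}{\alpha^n}.
\]
At each point $G_\e$ is convex and nonincreasing in $\alpha$, because on positive Hermitian matrices the inverse is convex and decreasing, and $\log\det$ is concave and increasing. Condition \eqref{eq:cone} enters only through the next lemma.

\begin{lemma}\label{lem:cone}
There are $\delta,\e_0\in(0,1)$ and $N>0$ such that, at every point of $X$ and for all $\e\in[0,\e_0]$,
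\[
\alpha\geq(1-\delta)\om\ \text{ and }\ \tr_\om\alpha\geq N\quad\Longrightarrow\quad G_\e(\alpha)\leq c_\e-\delta .
\]
\end{lemma}

\begin{proof}
Condition \eqref{eq:cone} says that $\sum_{j\geq2}\theta_{j\bar j}<c_\beta$ in every $\om$-unitary frame. By compactness, if $\delta$ and $\e_0$ are small, then $(1-\delta)^{-1}\sum_{j\geq2}(\theta_\e)_{j\bar j}\leq c_\e-2\delta$ in all such frames. Choose one in which $\alpha$ is diagonal with entries $\lambda_1\geq\dots\geq\lambda_n\geq1-\delta$. Then
\[
G_\e(\alpha)=\sum_{j=1}^n\frac{(\theta_\e)_{j\bar j}}{\lambda_j}+\frac{\beta\,\Omega/\om^n}{\lambda_1\cdots\lambda_n}\leq c_\e-2\delta+\frac{C}{\lambda_1}.
\]
Since $\lambda_1\geq N/n$, it suffices to take $N$ large.
\end{proof}

\subsection{A subsolution near the divisor}
Fix $\delta,\e_0,N$ as above. If $D$ is smooth and reduced, one can take for $v$ below a small multiple of $(|s|^2+r)^{1/2}$, with $r>0$ small. In general we also use derivatives of the local equations of $D$.

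\begin{lemma}\label{lem:barrier}
There are $v\in\HH_\om$ and a compact set $K\subset X\setminus D$ such that $G_\e(\om_v)\leq c_\e-\delta$ on $X\setminus K$ for all $\e\in[0,\e_0]$.
\end{lemma}

\begin{proof}
Take a finite partition of unity subordinate to coordinate charts on which $D$ has a holomorphic equation. Pair each cutoff function with each partial derivative of that equation of order $0,\dots,\nu-1$, where $\nu$ is the largest multiplicity of a point of $D$. This gives finitely many pairs $(\chi_k,F_k)$. If an equation vanishes at $x$ to order exactly $\ell\geq1$, then one of its derivatives of order $\ell-1$ vanishes at $x$ to order one. Hence for each $x\in D$ there is $k$ with
\begin{equation}\label{eq:simple}
\chi_k(x)>0,\qquad F_k(x)=0,\qquad dF_k(x)\neq0 .
\end{equation}
For $0<r\leq1$ the functions $q_k=(|F_k|^2+r)^{1/2}$ are bounded in $C^1$ on the support of $\chi_k$, independently of $r$, and
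\[
\dd q_k=\frac{q_k^2+r}{4q_k^3}\,\sqrt{-1}\,dF_k\wedge d\bar F_k .
\]
So there is $C_1>0$, independent of $r$, such that
\[
\dd\sum_k\chi_kq_k\geq-C_1\om+\sigma_r,\qquad \sigma_r:=\sum_k\frac{\chi_k}{4q_k}\sqrt{-1}\,dF_k\wedge d\bar F_k\geq0 .
\]
The open sets $U_r=\{\tr_\om\sigma_r>C_1N/\delta\}$ increase as $r\downarrow0$, and they cover $D$ by \eqref{eq:simple}. As $D$ is compact, we can fix $r$ with $D\subset U_r$. Put $K=X\setminus U_r$ and $v=(\delta/C_1)\sum_k\chi_kq_k$. Then $\om_v\geq(1-\delta)\om$ on $X$ and $\tr_\om\om_v\geq N$ on $U_r$, so Lemma \ref{lem:cone} applies.
\end{proof}

\subsection{The Chern--Lu inequality}
The curvature of a K\"ahler metric $a$ is
\begin{equation}\label{eq:curv}
R^a_{i\bar jk\bar\ell}=-\p_i\p_{\bar j}a_{k\bar\ell}+a^{p\bar q}\,\p_ia_{k\bar q}\,\p_{\bar j}a_{p\bar\ell}=R^a_{k\bar\ell i\bar j}.
\end{equation}
We recall the classical inequality of Chern--Lu and Aubin--Yau \cite{Lu,Yau}, in the form it has before a trace is taken.

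\begin{lemma}\label{lem:CL}
Let $a,b$ be K\"ahler metrics and $u=\tr_ab$. As Hermitian matrices in $(i,j)$,
\[
\p_i\p_{\bar j}u\ \geq\ u\,\p_i\p_{\bar j}\log u\ \geq\ a^{k\bar q}a^{p\bar\ell}b_{p\bar q}R^a_{i\bar jk\bar\ell}-a^{k\bar\ell}R^b_{i\bar jk\bar\ell}.
\]
\end{lemma}

\begin{proof}
Use normal coordinates for $a$ in which $b$ is diagonal, and evaluate on a vector $\xi$. The first expression exceeds the second by $|\p_\xi u|^2/u=|\sum_k\p_\xi b_{k\bar k}|^2/\sum_kb_{k\bar k}$. By \eqref{eq:curv}, it exceeds the third by $\sum_{k,p}|\p_\xi b_{k\bar p}|^2/b_{p\bar p}$, which is at least as large by the Cauchy--Schwarz inequality.
\end{proof}

\section{Uniform estimates}

\subsection{The approximating flows}
For $\e\in(0,\e_0]$ the equation
\begin{equation}\label{eq:flow_e}
\dot\f_\e=c_\e-G_\e(\om_{\f_\e}),\qquad \f_\e|_{t=0}=\f_0,
\end{equation}
is strictly parabolic, so it has a smooth solution in $\HH_\om$ on a maximal interval $[0,T_\e)$. In this section we write $\f=\f_\e$ and $g=\om_\f$. Constants are called \emph{uniform} if they depend neither on $\e$ nor on time, and $C$ denotes a positive uniform constant. The choice of $c_\e$ gives
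\begin{equation}\label{eq:mean}
\int_X\dot\f\,\om_\f^n=0 .
\end{equation}

The linearization of $-G_\e$ at $g$ is the elliptic operator $\LL=\LL^{k\bar\ell}\p_k\p_{\bar\ell}$, where
\[
\LL^{k\bar\ell}=g^{k\bar q}g^{p\bar\ell}(\theta_\e)_{p\bar q}+\beta\mu\,g^{k\bar\ell},\qquad \mu=\Omega/\om_\f^n .
\]
We set $\tr_\LL\alpha=\LL^{k\bar\ell}\alpha_{k\bar\ell}$. By convexity $G_\e(\alpha)\geq G_\e(g)-\tr_\LL(\alpha-g)$, that is,
\begin{equation}\label{eq:convex}
\dot\f+\tr_\LL(\alpha-g)\geq c_\e-G_\e(\alpha)\qquad\text{for all }\alpha>0 .
\end{equation}
With $\alpha=\om_v$, Lemma \ref{lem:barrier} gives
\begin{equation}\label{eq:barrier}
(\p_t-\LL)(\f-v)\geq\delta\qquad\text{on }X\setminus K .
\end{equation}

As in \cite{Che04}, we have $(\p_t-\LL)\dot\f=0$, so $|\dot\f|\leq C$ by the maximum principle. Hence $G_\e(g)\leq C$, and therefore
\begin{equation}\label{eq:lower}
\theta_\e\leq Cg,\qquad \beta\mu\leq C,\qquad (\LL^{k\bar\ell})\leq C(g^{k\bar\ell}).
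\end{equation}

\subsection{$C^2$ estimate}
Fix $T<T_\e$, and put $m=\min_{X\times[0,T]}\f$ and $\La=\tr_\om g$.

\begin{lemma}\label{lem:C2}
There are uniform $A,C>0$ such that $|s|^{4\gamma}\La\leq Ce^{A(\f-m)}$ on $X\times[0,T]$.
\end{lemma}

\begin{proof}
We compute on $X\setminus D$. By \eqref{eq:deg} and \eqref{eq:lower}, the inverses of $\theta_\e$ and $g$ have $\om$-norm at most $C|s|^{-2\gamma}$. By \eqref{eq:curv}, so does the tensor $R^{\theta_\e}_{i\bar jk\bar\ell}$. Lemma \ref{lem:CL} with $(a,b)=(g,\theta_\e)$ and the identity $-\p_i\p_{\bar j}\log\det g=g^{k\bar\ell}R^g_{i\bar jk\bar\ell}$ give, respectively,
\begin{align*}
\Delta\tr_g\theta_\e&\geq\om^{i\bar j}g^{k\bar q}g^{p\bar\ell}(\theta_\e)_{p\bar q}R^g_{i\bar jk\bar\ell}-C|s|^{-4\gamma},\\
\Delta\mu\geq\mu\,\Delta\log\mu&\geq\mu\,\om^{i\bar j}g^{k\bar\ell}R^g_{i\bar jk\bar\ell}-C\mu .
\end{align*}
Set $P=\om^{i\bar j}\LL^{k\bar\ell}R^g_{i\bar jk\bar\ell}$. Since $\beta\mu\leq C$, we obtain
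\[
\p_t\La=-\Delta\big(\tr_g\theta_\e+\beta\mu\big)\leq-P+C|s|^{-4\gamma}.
\]
Now use Lemma \ref{lem:CL} with $(a,b)=(\om,g)$ and contract with $\LL^{i\bar j}$. By the symmetry in \eqref{eq:curv} the same term $P$ appears:
\[
\La\,\LL\log\La\geq-P-C\La\tr_\LL\om .
\]
Subtract, divide by $\La$, and use $-\dd\log|s|^2=R_h\leq C\om$. For $Y=|s|^{4\gamma}\La$ this gives
\begin{equation}\label{eq:LY}
(\p_t-\LL)\log Y\leq C_2\tr_\LL\om+C/Y
\end{equation}
with a uniform $C_2>0$.

At a given point, the largest eigenvalue of $g$ with respect to $\om$ is at least $\La/n$. So there is a $(1,0)$-form $\zeta$ with $|\zeta|_\om=1$ and $|\zeta|_g^2\leq n/\La\leq n/Y$. The form $\alpha=(1-\delta)\om+N\sqrt{-1}\,\zeta\wedge\bar\zeta$ satisfies the hypotheses of Lemma \ref{lem:cone}. By \eqref{eq:convex} and \eqref{eq:lower},
\begin{equation}\label{eq:Lphi}
\begin{aligned}
(\p_t-\LL)\f&=\dot\f+\tr_\LL(\alpha-g)+\delta\tr_\LL\om-N\tr_\LL(\sqrt{-1}\,\zeta\wedge\bar\zeta)\\
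&\geq\delta+\delta\tr_\LL\om-C/Y .
\end{aligned}
\end{equation}

Let $A=C_2/\delta$ and $H=\log Y-A\f$. By \eqref{eq:LY} and \eqref{eq:Lphi}, $(\p_t-\LL)H\leq-C_2+C/Y$. Since $H\to-\infty$ along $D$, it has a maximum on $(X\setminus D)\times[0,T]$. There either $t=0$ or $(\p_t-\LL)H\geq0$, and in both cases $Y\leq C$. Hence $H\leq C-Am$ everywhere.
\end{proof}

\subsection{$C^0$ estimate}

\begin{lemma}\label{lem:C0}
We have $|\f|\leq C$ on $X\times[0,T_\e)$.
\end{lemma}

\begin{proof}
Keep $T$ and $m$ as above, and let $M(t)=\max_X\f(t)$ for $t\leq T$. Since $\Delta\f>-n$, Green's formula gives
\begin{equation}\label{eq:green}
\int_X(M(t)-\f(t))\,\om^n\leq C .
\end{equation}
The energy $E=\sum_{j=0}^n\int_X\f\,\om_\f^j\wedge\om^{n-j}$ has derivative $(n+1)\int_X\dot\f\,\om_\f^n=0$, so it is constant. With $V=\int_X\om^n$ we have $\int_X\f\,\om^n+nVm\leq E\leq(n+1)VM(t)$. Together with \eqref{eq:green} this yields
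\begin{equation}\label{eq:M}
-C\leq M(t)\leq C-nm .
\end{equation}
It therefore suffices to bound $m$ from below.

Let $\f-v$ attain its minimum over $X\times[0,T]$ at $(x_0,t_0)$. Then $\f(x_0,t_0)\leq m+\osc_Xv$, so we are done if $t_0=0$. If $t_0>0$, then \eqref{eq:barrier} forces $x_0\in K$. From now on we work at time $t_0$, with the smooth function
\[
f=|s|^{4\gamma}e^{-A(\f-m)} .
\]
It satisfies $0\leq f\leq1$, and $f(x_0)\geq1/C$ because $x_0\in K$. Lemma \ref{lem:C2} says that $f\La\leq C$. Hence
\[
\Delta f\geq f\,\Delta\log f\geq-Cf(1+\La)\geq-C
\]
on $X\setminus D$, and on $X$ by continuity. The heat semigroup of $\om$ then satisfies $\frac{d}{d\tau}e^{\tau\Delta}f\geq-C$, which gives the mean value inequality
\[
f(x_0)\leq(e^{\tau\Delta}f)(x_0)+C\tau\leq C_\tau\int_Xf\,\om^n+C\tau ,
\]
where $C_\tau$ is the maximum of the heat kernel at time $\tau$. Taking $\tau$ small and uniform, we get $\int_Xf\,\om^n\geq1/C$. On the other hand,
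\[
(M(t_0)-m)f\leq(M(t_0)-\f)+(\f-m)e^{-A(\f-m)}\leq(M(t_0)-\f)+1/A .
\]
Integrating and using \eqref{eq:green}, we find $M(t_0)-m\leq C$. By \eqref{eq:M}, $m\geq-C$.
\end{proof}

\subsection{Higher order estimates}
We use the standard local regularity theory in the following form. Let $U'\Subset U$ be open subsets of $X$, and suppose that on $U\times[0,T]$
\[
|\f|\leq B,\qquad \theta_\e\geq B^{-1}\om,\qquad B^{-1}\om\leq g\leq B\om .
\]
Then every space-time derivative of $\f$ is bounded on $U'\times[0,T]$ in terms of its order, $B$, $U$, $U'$ and the fixed data, independently of $\e$ and $T$. Indeed, $\dot\f$ is H\"older continuous up to $t=0$ by the Krylov--Safonov estimate \cite{KS}, \cite[Chapter VII]{Lie}. The complex Evans--Krylov estimate \cite[Theorem 1.2]{TWWY}, applied at each time to the concave uniformly elliptic equation $-G_\e(\om_\f)=\dot\f-c_\e$, bounds $\f(t)$ in $C^{2,\alpha}$. By interpolation $g$ is also H\"older continuous in time, and the Schauder estimates \cite[Chapter IV]{Lie} give the rest.

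\begin{proposition}\label{prop:est}
We have $T_\e=\infty$, and on $(X\setminus D)\times[0,\infty)$
\begin{equation}\label{eq:equiv}
|\f|\leq C,\qquad C^{-1}|s|^{2\gamma}\om\leq g\leq C|s|^{-4\gamma}\om .
\end{equation}
For each compact $K'\subset X\setminus D$, every derivative of $\f$ is uniformly bounded on $K'\times[0,\infty)$.
\end{proposition}

\begin{proof}
For $t<T_\e$, the bounds \eqref{eq:equiv} follow from \eqref{eq:lower} and Lemmas \ref{lem:C2} and \ref{lem:C0}, and local regularity bounds the derivatives. Now fix $\e$. Since $\theta_\e\geq\e\om$, the proof of Lemma \ref{lem:C2} also works with $|s|$ replaced by $1$, with constants depending on $\e$. So $g$ stays between two positive multiples of $\om$ on $X\times[0,T_\e)$. Local regularity with $U=U'=X$ and short time existence then rule out $T_\e<\infty$.
\end{proof}

\subsection{Decay of the time derivative}
By \eqref{eq:deg} and \eqref{eq:equiv}, $\LL$ has uniform ellipticity constants on each compact subset of the connected manifold $X\setminus D$. Fix $x_1\in X\setminus D$. The Krylov--Safonov Harnack inequality \cite{KS}, applied along finitely many chains of coordinate balls, gives for each $S>0$ a uniform $C_S$ such that
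\begin{equation}\label{eq:harnack}
w(x_1,t_0+1)\leq C_S\min_{K\times[t_0+2,\,t_0+2+S]}w
\end{equation}
whenever $t_0\geq0$ and $w\geq0$ solves $(\p_t-\LL)w=0$ on $X\times[t_0,\infty)$. The barrier carries this inequality across $D$.

\begin{lemma}\label{lem:decay}
There are uniform $C,\eta>0$ such that $|\dot\f|\leq Ce^{-\eta t}$ on $X\times[0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:C0}, adding a constant to $\f-v$ gives a function $\Phi$ with $0\leq\Phi\leq B$, where $B>0$ is uniform. Put $S=2B/\delta$. Let $w$ be as in \eqref{eq:harnack}, let $w_K$ be the minimum appearing there, and set $t_1=t_0+2$. On $X\times[t_1,t_1+S]$ consider
\[
z=\frac{w_K}{2B}\big(\delta(t-t_1)-\Phi\big).
\]
We have $z\leq0\leq w$ at $t=t_1$, and $z\leq w_K\leq w$ on $K$. Outside $K$, \eqref{eq:barrier} gives $(\p_t-\LL)z\leq0$. Thus $z\leq w$ by the maximum principle. At time $t_1+S$ we have $z\geq w_K/2$, so with $\kappa=1/(2C_S)$,
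\[
\min_Xw(t_1+S)\geq\kappa\,w(x_1,t_0+1).
\]
Apply this to $w=\max_X\dot\f(t_0)-\dot\f$ and to $w=\dot\f-\min_X\dot\f(t_0)$, which are nonnegative for $t\geq t_0$ by the maximum principle. Adding the two inequalities gives
\[
\osc_X\dot\f(t_0+2+S)\leq(1-\kappa)\osc_X\dot\f(t_0).
\]
Since $|\dot\f|\leq C$, iteration yields $\osc_X\dot\f(t)\leq Ce^{-\eta t}$. Finally, $\dot\f(t)$ vanishes somewhere by \eqref{eq:mean}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} By Proposition \ref{prop:est}, a sequence $\f_{\e_j}$ with $\e_j\to0$ converges smoothly on compact subsets of $(X\setminus D)\times[0,\infty)$. The limit $\f$ solves $\dot\f=c_\beta-G_0(\om_\f)$, starts at $\f_0$, and inherits the bounds of Proposition \ref{prop:est} and Lemma \ref{lem:decay}. A bounded $\om$-psh function on $X\setminus D$ has a unique $\om$-psh extension to $X$, obtained by taking upper limits. Thus $\f(t)\in\HH^{weak}_\om$.

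\medskip
\emph{Convergence.} Since $|\dot\f|\leq Ce^{-\eta t}$, the functions $\f(t)$ converge uniformly to a limit $\f_\infty$, and \eqref{eq:rate} holds. By the derivative bounds, they also converge in $C^\infty_{loc}(X\setminus D)$. Letting $t\to\infty$ in \eqref{eq:equiv} and in the flow equation shows that $\f_\infty\in\HH_\om^{weak}$ and $G_0(\om_{\f_\infty})=c_\beta$. This is \eqref{eq:J} on $X\setminus D$. It also holds on $X$ in the Bedford--Taylor sense, because products of currents with bounded potentials put no mass on $D$.

\medskip
\emph{Uniqueness.} Let $\f$ and $\psi$ be any two solutions starting at $\f_0$, and fix $T>0$. Their time derivatives are at most $c_\beta$, so on $(X\setminus D)\times[0,T]$
\begin{equation}\label{eq:apriori}
\psi\leq\max_X\f_0+c_\beta T,\qquad \f\geq\inf_X\f(T)-c_\beta T .
\end{equation}
Let $\rho=a\log|s|^2\leq0$, with $a>0$ so small that $\om_\rho\geq\om/2$ on $X\setminus D$. Then $G_0(\om_\rho)\leq B$ there, for some constant $B\geq0$. For $\tau\in(0,1)$ put $\psi_\tau=(1-\tau)\psi+\tau(\rho-Bt)$. By convexity,
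\begin{equation}\label{eq:strict}
\dot\psi_\tau+G_0(\om_{\psi_\tau})\leq(1-\tau)c_\beta<c_\beta=\dot\f+G_0(\om_\f).
\end{equation}
By \eqref{eq:apriori}, $\psi_\tau-\f\to-\infty$ along $D$, uniformly on $[0,T]$. So it has a maximum on $(X\setminus D)\times[0,T]$. If this occurred at a time $t>0$, we would have $\dot\psi_\tau\geq\dot\f$ and $0<\om_{\psi_\tau}\leq\om_\f$ at that point, which contradicts \eqref{eq:strict} because $G_0$ is nonincreasing. Hence the maximum occurs at $t=0$, and $\psi_\tau-\f\leq\tau\max_X|\f_0|$. Letting $\tau\to0$ gives $\psi\leq\f$ off $D$. By symmetry $\psi=\f$ off $D$, and hence on $X$ by uniqueness of the extension.
\end{proof}

\end{document}
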